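\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{\it Remark\/}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Least Weight of Jet Differentials on Generic Complete Intersection Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a generic complete intersection of dimension $n$, cut out by $c$ hypersurfaces of the same high degree, and an order $k\ge n/c$. We prove that the least weight of a nonconstant jet differential of order $k$ is $n\big(k(n+c)/(kc-n+1)\big)^2$, up to an absolute constant factor. For hypersurfaces this gives $n^5$ in the minimal order, and $n^3$ when all orders are allowed. We also make the existence theorem of D. Brotbek effective for all smooth complete intersections, with explicit bounds for both the degrees and the weight.
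\end{abstract}

\section{Introduction}

Let $X\subset\PP^N$ be a smooth complete intersection of dimension $n\ge1$, codimension $c\ge1$ and multidegree $(d_1,\dots,d_c)$. A jet differential on $X$ has an order $k$ and a weight $m$. For large degrees, the orders that occur are known from the following two theorems. The first is due to S. Diverio.

\begin{theorem}\emph{(\cite{Div08} Theorem 7)}
If $kc<n$, then $H^0(X,E_{k,m}\Omega_X)=0$ for every $m\ge1$.
\end{theorem}

The converse was proved by Diverio \cite{Div09} for hypersurfaces, and by D. Brotbek in general.

\begin{theorem}\label{brotbek}\emph{(\cite{Bro10} Theorem 3.1)}
Let $k=\lceil n/c\rceil$ and $a\ge0$. If all the $d_\alpha$ are large enough, then $\OO_{X_k}(1)\otimes\pi_k^*\OO_X(-a)$ is big, and $H^0(X,E_{k,m}\Omega_X(-a))\neq0$ for $m\gg0$.
\end{theorem}

Much work has since been done on the degrees. For hypersurfaces an explicit bound appears in \cite{DMR10}, and polynomial bounds are due to B\'erczi and Kirwan \cite{BK24} and to Cadorel \cite{Cad24}. For generic complete intersections see \cite{BD18} and \cite{Den20}. Less is known about the weight, since the Morse inequalities behind Theorem \ref{brotbek} are asymptotic in $m$. Equations of Fermat type give differentials of small weight, but these need not survive a deformation \cite{Bro16}. On generic surfaces in $\PP^3$, vanishing is known for some small weights and negative twists, and it is an ingredient of the hyperbolicity results of \cite{DEG00} and \cite{HHMX26}. To our knowledge, the order of magnitude of the least weight was not known.

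We find it for all $n$, $c$ and $k$ with $kc\ge n$. Put
$$e:=kc-n,\qquad W(n,c,k):=n\left(\frac{Nk}{e+1}\right)^2.$$
Our main result, Theorem \ref{main}, provides an absolute constant $C$ such that, for $d_1=\cdots=d_c$ large enough,
$$\begin{array}{lll}
H^0(X,E_{k,m}\Omega_X(-am))\neq0&\text{for all } m\ge CW,&X\text{ smooth},\\[2pt]
H^0(X,E^{GG}_{k,m}\Omega_X)=0&\text{for all } 0<m\le W/C,&X\text{ generic}.
\end{array}$$
Thus on a generic hypersurface of high degree, the first jet differential of order $n$ has weight comparable to $n^5$, and the first one of any order has weight comparable to $n^3$. When $c=n$, the first symmetric differential has weight comparable to $n^3$.

Existence comes from Theorem \ref{existence}, which holds in every multidegree and contains Theorem \ref{brotbek} with explicit bounds. Its proof replaces Morse inequalities by a comparison of generating series. The vanishing takes longer. Section \ref{secforms} contains two results on generic forms. Section \ref{secreduction} replaces the equations of the jet space by simpler systems, and Section \ref{secmain} treats those systems.

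We work over $\CC$, and generic means outside a proper Zariski closed subset. The bundles of Green--Griffiths and of invariant jet differentials are $E^{GG}_{k,m}\Omega_X$ and $E_{k,m}\Omega_X$, and $\pi_k:X_k\to X$ is the Demailly--Semple tower. Recall from \cite{Dem97} that $\OO_{X_k}(1)$ is big relative to $\pi_k$ and that $\pi_{k*}\OO_{X_k}(m)=E_{k,m}\Omega_X$. Projective bundles parametrize quotients, $h$ is the hyperplane class, and $|\ell|=\sum\ell_i$ for a multi-index $\ell$.

\section{Preliminaries}

\subsection{Jets on the affine cone}

Let $S=\CC[x_0,\dots,x_N]$, let $F=(F_1,\dots,F_c)$ be the equations of $X$, and let $\widehat X\subset\CC^{N+1}\setminus\{0\}$ be the cone over $X$. Let $R$ be the polynomial ring in the coordinates of $k+1$ vectors $x=x^{(0)},x^{(1)},\dots,x^{(k)}$. We give $x_i^{(j)}$ \emph{degree} $1$ and \emph{weight} $j$. The part $R_m$ of weight $m$ is a graded free $S$-module of finite rank. With $x(\tau)=\sum_jx^{(j)}\tau^j$, write
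$$F_\alpha(x(\tau))\equiv\sum_{l=0}^kF_{\alpha,l}\tau^l \mod \tau^{k+1}.$$
There are $(k+1)c=N+e$ polynomials $F_{\alpha,l}$, of degree $d_\alpha$ and weight $l$. Let $K_m(F)$ be the part of weight $m$ of their Koszul complex.

For $l\ge1$, $F_{\alpha,l}$ is $dF_\alpha(x)\cdot x^{(l)}$ plus terms involving only the $x^{(j)}$ with $j<l$. Locally on $\widehat X$, each of these equations therefore eliminates one variable. So on $\{x\neq0\}$ the $F_{\alpha,l}$, taken by increasing $l$, form a regular sequence, and they define the space of $k$-jets of curves in $\widehat X$. Hence the sheafification of $K_m(F)$ resolves a vector bundle $\JJ_m$ on $X$. The sections of $\JJ_m(t)$ are the functions of weight $m$ and degree $t$ on this jet space. Define $E$ by
$$0\to\bigoplus_\alpha\OO_X(1-d_\alpha)\xrightarrow{dF}\OO_X^{N+1}\to E\to0.$$
The usual filtration by the degrees in $x^{(k)},\dots,x^{(1)}$ has graded pieces
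\begin{equation}\label{graded}
S^{\ell_1}E\otimes\cdots\otimes S^{\ell_k}E\otimes\OO_X(-|\ell|),\qquad \ell_1+2\ell_2+\cdots+k\ell_k=m.
\end{equation}
We have $E_{k,m}\Omega_X\subset E_{k,m}^{GG}\Omega_X\subset\JJ_m$. The middle term consists of the functions invariant under multiplication of $x(\tau)$ by a series with constant term $1$. The first consists of those that are also invariant under reparametrizations tangent to the identity.

\begin{lemma}\label{descent}
If $a>0$ and $H^0(X,\JJ_m(-a))\neq0$, then there is an $m'$ with $0<m'\le m$ and $H^0(X,E_{k,m'}\Omega_X(-a))\neq0$.
\end{lemma}

\begin{proof}
Take a nonzero function of degree $-a$ and least weight $m'$. Since $\JJ_0=\OO_X$, we have $m'>0$. The two actions are generated by the vector fields $\tau^ix(\tau)$ and $\tau^{i+1}x'(\tau)$, $i\ge1$. These preserve the degree and lower the weight by $i$, so they kill our function.
\end{proof}

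\subsection{Local cohomology}

Let $\mm$ be the irrelevant ideal of $S$. For a bounded complex $K$ of finitely generated graded $S$-modules, $H^p_\mm(K)$ denotes the local hypercohomology. Koszul complexes sit in cohomological degrees $\le0$, and $H_i=H^{-i}$. We use the following standard facts, over $S$ and over other polynomial rings.

\begin{enumerate}
\item[(L1)] If the terms of $K$ are free, then $H^p_\mm(K)_t$ is dual to $H^{N+1-p}(K^\vee)_{-t-N-1}$. So its dimension is upper semicontinuous in the differentials. It vanishes for $p\le N-r$ if $K$ sits in cohomological degrees $\ge-r$.
\item[(L2)] If $K$ is the Koszul complex of $r$ forms on a module of depth at least $s$, then $H^p_\mm(K)=0$ for $p<s-r$.
\item[(L3)] If $H^p(K)$ has finite length for all $p\le p_0$, then $H^p_\mm(K)=H^p(K)$ for all $p\le p_0$.
\end{enumerate}

For $t<\min d_\alpha$, comparison with sheaf cohomology gives an exact sequence
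\begin{equation}\label{four}
0\to H^0_\mm(K_m(F))_t\to(R_m)_t\to H^0(X,\JJ_m(t))\to H^1_\mm(K_m(F))_t\to0.
\end{equation}
This description is close to the one used in \cite{Bro16} for symmetric differentials. Since $K_m(F)$ has length at most $c+m$, and $(R_m)_0=0$ for $m>0$, we get from (L1)
\begin{equation}\label{trivial}
H^0(X,\JJ_m)=0\qquad\text{for }0<m<n.
\end{equation}

\subsection{Two estimates for generating series}

The first estimate is of Golod--Shafarevich type.

\begin{lemma}\label{lower}
Let $0<z,u<1$ and $0\le m_0\le\infty$. Let $\Gamma_0$ be the sum of the terms of $\prod_{j=0}^k(1-z^ju)^{-N-1}$ in which $z$ has exponent at most $m_0$. Then
$$\Gamma:=\sum_{m\le m_0}\sum_{t\in\mathbb Z}h^0(X,\JJ_m(t))z^mu^t\ \ge\ \Gamma_0\prod_{\alpha=1}^c\prod_{l=0}^k(1-z^lu^{d_\alpha}).$$
\end{lemma}

\begin{proof}
We may assume that $m_0$ is finite. Impose the equations $F_{\alpha,l}$ one at a time, by increasing $l$. After $i$ steps, let $\mathcal A^i_m$ be the sheaf on $\PP^N$ obtained from $R_m$, and let $\Gamma_i$ be the corresponding series. It converges, because $\mathcal A^i_m$ is locally free on a complete intersection of positive dimension. If $F_{\alpha,l}$ is the next equation, the exact sequence
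$$0\to\mathcal A^i_{m-l}(-d_\alpha)\to\mathcal A^i_m\to\mathcal A_m^{i+1}\to0$$
gives $\Gamma_{i+1}\ge(1-z^lu^{d_\alpha})\Gamma_i$.
\end{proof}

\begin{lemma}\label{upper}
Let $Y$ be smooth, projective and of pure dimension. Let $L_0,\dots,L_k$ be base point free divisors whose sum is big on each component. Then, coefficient by coefficient,
$$\sum_{\ell\in\mathbb N^{k+1}}h^0\Big(Y,\sum_j\ell_jL_j\Big)z_0^{\ell_0}\cdots z_k^{\ell_k}\le\sum_{|I|=\dim Y}\frac{L_0^{I_0}\cdots L_k^{I_k}}{\prod_j(1-z_j)^{I_j+1}}.$$
\end{lemma}

\begin{proof}
We use induction on $\dim Y$ and on the number of divisors. In dimension $0$ there is equality. Let $Y$ be connected of positive dimension. A generic $Y'\in|L_0|$ is empty or satisfies the hypotheses. With $L'=\sum_{j\ge1}\ell_jL_j$ we have
$$h^0(Y,\ell_0L_0+L')\le h^0(Y,L'-L_0)+\sum_{i=0}^{\ell_0}h^0(Y',iL_0+L').$$
By induction, the last sum is bounded by the terms with $I_0\ge1$. If $L_1+\cdots+L_k$ is big, then $h^0(Y,L'-L_0)\le h^0(Y,L')$ is bounded by the terms with $I_0=0$. Otherwise $Y$ is covered by curves on which $L'$ has degree $0$ and $L_0$ has positive degree, so $h^0(Y,L'-L_0)=0$.
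\end{proof}

\section{Jet differentials of bounded weight}

Here $X$ is any smooth complete intersection and $k$ is any order with $e=kc-n\ge0$. Set
$$\Theta:=\frac{8k(k+1)(N+1)}{(e+1)^2}\sum_{\alpha=1}^c\frac1{d_\alpha}.$$

\begin{theorem}\label{existence}
\begin{enumerate}
\item Suppose that $(1+\log k)\Theta\le1$. Then for every integer $a\ge1$ we have $H^0(X,E_{k,m}\Omega_X(-a))\neq0$ for some $m$ with
$$0<m\le k\Theta\Big(2a+(k+1)\sum_\alpha d_\alpha\Big).$$
In particular $\OO_{X_k}(1)$ is big.
\item Let $a\ge0$ be an integer with $4(a+2)k\Theta\le1$. Then $\OO_{X_k}(1)\otimes\pi_k^*\OO_X(-a)$ is big, and
$$H^0(X,E_{k,m}\Omega_X(-am))\neq0\quad\text{for all }m\ge2k(k+1)\Theta\sum_\alpha d_\alpha.$$
\end{enumerate}
\end{theorem}

\begin{remark}
For equal degrees the last bound does not depend on the degree. For a hypersurface and $k=n$ it reads $m\ge16n^2(n+1)^2(n+2)$.
\end{remark}

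\begin{proof}
1) Put $p=e+1$ and $B=2a+(k+1)\sum d_\alpha$, and let
$$m_0=kB\Theta,\quad\sigma=\frac pB,\quad u=1-\sigma,\quad\varepsilon=\frac{2(N+1)}{B\Theta},\quad z=\exp(-\varepsilon).$$
As $(k+1)c\ge p$, we have $0<u<1$. View the terms of $\prod_j(1-z^ju)^{-N-1}$, after normalization, as a probability distribution. The exponent of $z$ has mean
$$(N+1)\sum_{j=1}^k\frac{jz^ju}{1-z^ju}\le\frac{k(N+1)}\varepsilon=\frac{m_0}2.$$
So Markov's inequality and Lemma \ref{lower} give
\begin{equation}\label{ineq1}
\Gamma\ge\frac12\cdot\frac{\prod_\alpha(1-u^{d_\alpha})^{k+1}}{\sigma^{N+1}\prod_{j=1}^k(1-z^ju)^{N+1}}.
\end{equation}

Suppose the conclusion fails. By Lemma \ref{descent}, $H^0(X,\JJ_m(-a))=0$ for all $m\le m_0$. Let $X'$ be a smooth hyperplane section. Then, for $m\le m_0$,
$$h^0(X,\JJ_m(t))\le\sum_{-a<t'\le t}h^0(X',\JJ_m(t')).$$
We bound the right side by means of (\ref{graded}), raising the twist $t'-|\ell|$ to $t'+a$. This yields
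$$\Gamma\le\frac{u^{-a}}\sigma\sum_{t\ge0}\sum_{\ell\in\mathbb N^k}h^0\big(X',S^{\ell_1}E\otimes\cdots\otimes S^{\ell_k}E(t)\big)u^t\prod_jz^{j\ell_j}.$$
Apply Lemma \ref{upper} to the fibre product $Y$ of $k$ copies of $\PP(E_{|X'})$, with the class $h$ and the tautological classes $\xi_1,\dots,\xi_k$. The class of $Y$ in $\PP^{N-1}\times(\PP^N)^k$ is
$$\prod_\alpha\Big(d_\alpha h\prod_{j=1}^k\big((d_\alpha-1)h+\xi_j\big)\Big).$$
It has degree $N+e$ and $h^N=0$, so only the monomials of degree at least $p$ in the $\xi_j$ contribute. The bound of Lemma \ref{upper} is at most the sum of these monomials evaluated at $h=\sigma$, $\xi_j=1-z^j$, divided by $\sigma^N\prod_j(1-z^j)^{N+1}$. Therefore
\begin{equation}\label{ineq2}
\Gamma\le\frac{u^{-a}\prod_\alpha(d_\alpha\sigma)^{k+1}}{\sigma^{N+1}\prod_{j=1}^k(1-z^j)^{N+1}}\sum_{i\ge p}\frac{y^i}{i!},\qquad y:=\sum_{\alpha,j}\frac{1-z^j}{d_\alpha\sigma}.
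\end{equation}
From $1-z^j\le j\varepsilon$ we get $y\le p/8$.

We now compare (\ref{ineq1}) and (\ref{ineq2}). The inequality of the means gives $1-u^d\ge d\sigma u^{(d-1)/2}$. Hence
$$u^a\prod_\alpha\Big(\frac{1-u^{d_\alpha}}{d_\alpha\sigma}\Big)^{k+1}\ge u^{(B-p)/2}\ge\exp(-p/2).$$
Also $(1-z^ju)/(1-z^j)\le1+\sigma/(j\varepsilon)$, and so
$$\prod_{j=1}^k\Big(\frac{1-z^j}{1-z^ju}\Big)^{N+1}\ge\exp\Big(-\frac{p\Theta}2(1+\log k)\Big)\ge\exp(-p/2).$$
Using $p!\ge p^p\exp(1-p)$, we obtain
$$\frac12\exp(-p)\le\sum_{i\ge p}\frac{(p/8)^i}{i!}\le\frac87\cdot\frac{(p/8)^p}{p!}\le\frac87\cdot\frac{\exp(p-1)}{8^p}.$$
This is false, since $\exp(2)<8$ and $7\exp(1)>16$. Bigness follows because $\OO_{X_k}(1)$ is relatively big.

2) Let $m$ be as stated, and apply 1) with $(a+2)m$ in place of $a$. We get a nonzero section of $E_{k,m'}\Omega_X(-(a+2)m)$ with $0<m'\le m/2+m/2$. Multiply it by the $(m-m')$-th power of a nonzero section of $\Omega_X(2)$. The result is a nonzero section of $E_{k,m}\Omega_X(-am-2m')$, and both assertions follow.
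\end{proof}

When $c$ is much larger than $n$, the weight can be lowered further.

\begin{proposition}\label{largec}
Let $c\ge6n$ and $a\ge0$. If $d_1=\cdots=d_c=d$ is large enough in terms of $n,c,a$, then $H^0(X,S^m\Omega_X\otimes\OO_X(-am))\neq0$ for all $m\ge49n$.
\end{proposition}

\begin{proof}
Put $\lambda=\lfloor c(d-1)/(24n)\rfloor$ and $y=(d-1)/\lambda\ge24n/c$. We claim that $H^0(X,S^mE(t))\neq0$ for some $m$ and some $t<-\lambda m$. Suppose not. Apply Lemma \ref{lower} with $k=1$, $m_0=\infty$ and $zu=u^{2\lambda}$. Then restrict to $X'$ and apply Lemma \ref{upper} as before. This gives
$$\frac{(1-u^d)^c(1-u^{2\lambda+d-1})^c}{(1-u)^{N+1}(1-u^{2\lambda})^{N+1}}\le\frac1{1-u}\sum_{i=0}^{n-1}\frac{d^c\binom ci(d-1)^i}{(1-u)^{n-i}(1-u^\lambda)^{n+1+i}}.$$
Letting $u\to1$, we find
$$(1+y/2)^c\le2^{n+1}\sum_{i<n}\binom ciy^i\le2^{3n-1}(1+y/4)^c.$$
But $(1+y/2)/(1+y/4)\ge1+3n/c\ge2^{3n/c}$, a contradiction. This proves the claim. By Lemma \ref{descent}, the class $\xi-(\lambda-1)h$ is $\mathbb Q$-effective on $X_1=\PP(\Omega_X)$, where $\xi$ is the tautological class.

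We finish with a standard use of Nadel vanishing (\cite{Laz04}, Section 9.4). Let $\Delta\sim_{\mathbb Q}m(\xi-(\lambda-1)h)$ be effective, with multiplier ideal $\mathcal I$. For $j\ge0$ put
$$L_j=m\xi+2\pi_1^*K_X+(3n+j-m(\lambda-1))h.$$
Then $L_j-K_{X_1}-\Delta\sim_{\mathbb Q}n(\xi+3h)+jh$ is ample. So $h^0(L_j\otimes\mathcal I)=\chi(L_j\otimes\mathcal I)$, which is a polynomial in $j$ of degree at most $n$. On a generic fibre $\PP^{n-1}$ of $\pi_1$, the sheaf $\mathcal I(m)$ is $0$-regular by Nadel vanishing, and thus has sections. Hence the polynomial is nonzero, and it is nonzero at some $j\in\{0,\dots,n\}$. It remains to note that $m(\lambda-1-a)\ge2cd+4n$ for $m\ge49n$ and $d$ large.
\end{proof}

\section{Two results on generic forms}\label{secforms}

\subsection{Sections of Steiner bundles}

Take integers $k_1,c_1\ge1$. Put $\rho=k_1c_1$, let $M_1\ge c_1+\rho$, and put $D=k_1(M_1-1)$. Consider tuples $g=(g_1,\dots,g_{k_1})$ of $c_1\times M_1$ matrices of forms of degree $d$ on $\PP^\rho$, all of rank $c_1$ at every point. By the bound on $M_1$, they form a nonempty open subset $B_d$ of a vector space. For $\ell\in\mathbb N^{k_1}$ let
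$$E_i=\operatorname{coker}\big({}^tg_i:\OO(-d)^{c_1}\to\OO^{M_1}\big),\qquad\EE_g=S^{\ell_1}E_1\otimes\cdots\otimes S^{\ell_{k_1}}E_{k_1}.$$

\begin{lemma}\label{steiner}
Fix $\ell$ and put $\lambda=3|\ell|/(\rho D)$. If $d$ is sufficiently divisible and $g\in B_d$ is generic, then $H^0(\PP^\rho,\EE_g(t))=0$ for all $t<-\lambda d$.
\end{lemma}

The second step of the proof uses slanted vector fields, in the manner of Siu \cite{Siu04}.

\begin{proof}
If some $\ell_i$ is zero, then $\EE_g$ has a resolution of length less than $\rho$ by sums of bundles $\OO(-jd)$ with $j\ge0$, and the result is clear. So assume all $\ell_i>0$. Put $\varepsilon=\lambda/12$, and consider only those $d$ for which $\varepsilon d$ is an integer.

Let $\psi:\PP^\rho\to\PP^\rho$ be a morphism given by forms of degree $q$. Then $\psi_*\OO$ is a sum of $q^\rho$ line bundles of degree $\le0$, so
\begin{equation}\label{pullback}
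h^0(\EE_{g\circ\psi}(qt))\le q^\rho h^0(\EE_g(t)).
\end{equation}
By semicontinuity it is therefore enough to find one $d$ and one $g$ such that $H^0(\EE_g(-\lambda d))=0$. Suppose there are none. Put
$$V_g=H^0\big(\EE_g(-(\lambda-\varepsilon)d)\big),\qquad\gamma(d)=d^{-\rho}\min_{g\in B_d}\dim V_g.$$

\emph{Step 1. There are arbitrarily large $d$ such that, for generic $g$ and every $w\in\PP^\rho$, some element of $V_g$ vanishes to order at most $\varepsilon d$ at $w$.}

Let $\beta=\varepsilon^\rho/(2\cdot\rho!)$. Choose $d'$ with $\gamma(d')<\inf\gamma+\beta$, and $g'\in B_{d'}$ attaining the minimum. Choose a nonzero section $s'$ of $\EE_{g'}(-\lambda d')$, and a nonzero form $Q$ in the ideal of its zero scheme. We may assume $Q(1,0,\dots,0)\neq0$.

Take generic forms $\psi_i$ of degree $q$ and let $\psi=(\psi_0,b\psi_1,\dots,b\psi_\rho)$. As $b\to0$, $Q\circ\psi$ tends to a nonzero multiple of $\psi_0^{\deg Q}$. So for small $b\neq0$ it has multiplicity at most $\deg Q$ at every point. Then $\psi^*s'$ also vanishes to order at most $\deg Q$ everywhere.

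Let $d=qd'$ with $q$ large. At any point $w$, the $\varepsilon d$-jets of the products of $\psi^*s'$ by forms of degree $\varepsilon d$ span a space of dimension at least $\binom{\varepsilon d-\deg Q+\rho}\rho\ge\beta d^\rho$. By (\ref{pullback}), for $g=g'\circ\psi$ and every $w$,
$$\dim\{s\in V_g:\operatorname{ord}_ws>\varepsilon d\}\le(\gamma(d')-\beta)d^\rho<\gamma(d)d^\rho.$$
The left side is upper semicontinuous in $(g,w)$, and $\PP^\rho$ is complete. So the inequality holds for generic $g$ and every $w$. Since $\dim V_g\ge\gamma(d)d^\rho$, Step 1 follows.

\emph{Step 2. For such $d$ and generic $g$, the divisor
$$\textstyle\sum_i\ell_i\xi_i-\big((\lambda-2\varepsilon)d-|\ell|\big)h$$
is base point free on $Y=\PP(E_1)\times_{\PP^\rho}\cdots\times_{\PP^\rho}\PP(E_{k_1})$.}

Here the $\xi_i$ are the tautological classes. Let $U\subset B_d$ be an affine neighbourhood of $g$ on which $\dim V_{\tilde g}$ is constant. Consider the smooth variety
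$$\mathcal Y=\{(\tilde g,w,y):\ \tilde g\in U,\ w\in\CC^{\rho+1}\setminus\{0\},\ y_i\in\ker\tilde g_i(w)\}.$$
Let $\mathcal V$ be the space of regular functions on $\mathcal Y$ that are homogeneous of degree $\ell_i$ in $y_i$ and of degree $-(\lambda-\varepsilon)d$ in $w$. By Grauert's theorem, $\mathcal V$ surjects onto $V_g$. Fix a point $(g,w,y)$ with all $y_i\neq0$, and take $s\in\mathcal V$ with the least possible order $\nu$ at this point. Step 1 gives $\nu\le\varepsilon d+|\ell|$.

The Lie algebra of $GL_{\rho+1}\times(GL_{M_1})^{k_1}$ acts on $\mathcal Y$ and preserves $\mathcal V$. By minimality of $\nu$, the initial form of $s$ is invariant under translation by the tangent vectors coming from this action. The group is transitive on the triples $(w,y,\tilde g(w))$ with all $y_i\ne0$. So these vectors span the tangent space modulo the variations of $\tilde g$ that vanish at $w$, and the initial form is nonzero on the latter subspace. That subspace is spanned by the values of the vector fields
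$$\varphi(w)\,\partial_{\varphi'G}-\varphi'(w)\,\partial_{\varphi G}.$$
Here $\varphi,\varphi'$ are linear forms, $G$ is a tuple of matrices of degree $d-1$, and $\partial_{\varphi G}$ differentiates $\tilde g$ in the direction $\varphi G$. These fields are tangent to $\mathcal Y$ and raise the degree in $w$ by one. Applying $\nu$ suitable ones to $s$ gives a function that is nonzero at our point. This proves Step 2.

\emph{Step 3.} The variety $Y$ has dimension $D$, and its class in $\PP^\rho\times(\PP^{M_1-1})^{k_1}$ is $\prod_i(dh+\xi_i)^{c_1}$. Let $f(x)=\int_Y(\sum\ell_i\xi_i-xdh)^D$. Expanding, we find $f(0)>0$ and
$$\frac{f(x)}{f(0)}=\sum_ja_j\frac{(-x)^j}{j!},\qquad\sum_ja_jz^j=\prod_{i=1}^{k_1}\sum_{j=0}^{c_1}\binom{c_1}j\frac{(M_1-1)!}{(M_1-1-j)!}\Big(\frac z{\ell_i}\Big)^j.$$
Thus $a_2\le a_1^2/2$ and $a_1=c_1(M_1-1)\sum_i1/\ell_i\ge\rho D/|\ell|=3/\lambda$.

Take $d$ large. By Step 2, the class $\sum\ell_i\xi_i-xdh$ is nef for $0\le x\le3\lambda/4$. On this interval we therefore have $f\ge0$, $f'\le0$ and $f'''\le0$. Taylor's formula gives $f(x)/f(0)\le(1-a_1x/2)^2$. So $f$ vanishes at $2/a_1\le2\lambda/3$, and then on all of $[2\lambda/3,3\lambda/4]$. This is impossible for a nonzero polynomial.
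\end{proof}

\subsection{Syzygies of low degree}

The next lemma is a small part of what Fr\"oberg's conjecture \cite{Fro85} predicts. The proof combines a Bochner type identity with a random subspace, of the kind that appears in Kashin's theorem.

\begin{lemma}\label{syzygy}
Let $v\ge200$, let $r\le v+v/200$, and let $d>0$ be even. There are $r$ forms of degree $d$ in $v$ variables such that, for every subfamily, the Koszul homology modules $H_i$ with $i\ge1$ vanish in all degrees $\le vd/400$.
\end{lemma}

\begin{proof}
Let $s=\lfloor v/200\rfloor$. We first find a real $v\times s$ matrix $A$ such that
\begin{equation}\label{spread}
\|Ay\|^2>2\|A_Uy\|^2\quad\text{for all }y\neq0\text{ and }|U|\le s,
\end{equation}
where $A_U$ is formed by the rows indexed by $U$. We use \cite{DS01}, Theorem II.13. For a standard Gaussian $p\times s$ matrix with $p\ge s$, the largest singular value exceeds $\sqrt p+\sqrt s+t$ with probability at most $\exp(-t^2/2)$. The smallest is below $\sqrt p-\sqrt s-t$ with probability at most $\exp(-t^2/2)$ as well. Take $t=0.3\sqrt v$. We have $\binom vs\le\exp(0.032v)$ and $(1+\exp(0.032v))\exp(-0.045v)<1$. So some $A$ satisfies
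$$\|Ay\|\ge0.629\sqrt v\,\|y\|,\qquad\|A_Uy\|\le0.442\sqrt v\,\|y\|$$
for all $y$ and $U$. This implies (\ref{spread}).

Give $\mathbb R[x_1,\dots,x_v]/(x_1^2,\dots,x_v^2)$ the scalar product for which the squarefree monomials $x^U$ are orthonormal. Multiplication operators and their adjoints satisfy $[x_i^*,x_j]=0$ for $i\neq j$. The operator $[x_i^*,x_i]$ multiplies $x^U$ by $-1$ if $i\in U$, and by $1$ otherwise. Put $\varphi_j=\sum_iA_{ij}x_i$.

Consider a relation $\sum\varphi_jf_j=0$ with the $f_j$ homogeneous of degree at most $s$. Suppose it is orthogonal to the Koszul relations, that is, $\varphi_i^*f_j=\varphi_j^*f_i$ for all $i,j$. Let $f(U)\in\mathbb R^s$ be the vector of the coefficients of $x^U$. Then
\begin{align*}
0=\sum_{i,j}\langle\varphi_i^*\varphi_jf_j,f_i\rangle&=\sum_{i,j}\langle[\varphi_i^*,\varphi_j]f_j,f_i\rangle+\sum_{i,j}\|\varphi_i^*f_j\|^2\\
&\ge\sum_U\big(\|Af(U)\|^2-2\|A_Uf(U)\|^2\big).
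\end{align*}
By (\ref{spread}), all the $f_j$ vanish. The $x_i^2$ form a regular sequence, so the family $(x_1^2,\dots,x_v^2,\varphi_1,\dots,\varphi_s)$ has $H_1=0$ in degrees $\le s+1$.

For a family $G'$ and a form $G$ there is an exact sequence
$$H_i(G')(-\deg G)\xrightarrow{G}H_i(G')\to H_i(G',G)\to H_{i-1}(G')(-\deg G).$$
By Nakayama's lemma, $H_1$ vanishes in degrees $\le s+1$ for every subfamily. By induction on the length, so does every $H_i$ with $i\ge1$. The exact sequence $H_i(G',\varphi)(-1)\to H_i(G',\varphi^2)\to H_i(G',\varphi)$ allows us to replace each $\varphi_j$ by $\varphi_j^2$. We conclude by the flat substitution $x_i\mapsto x_i^{d/2}$.
\end{proof}

\section{Reduction to simpler systems}\label{secreduction}

In high degree, the Taylor coefficients of the $F_\alpha$ behave like independent forms. To make this precise, take variables $w_0,\dots,w_N$ of degree $1$ and weight $0$. Take also variables $y_{j,\nu}$, for $1\le j\le k$ and $1\le\nu\le N$, of degree $0$ and weight $j$.

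\begin{definition}
A \emph{system} of degree $d_0\ge1$ is a family of homogeneous polynomials $\Phi_{\alpha,l}\in\CC[w,y]$ of degree $d_0$ and weight $l$, for $1\le\alpha\le c$ and $0\le l\le k$. It is a \emph{jet system} if there are $f_\alpha\in\CC[w]_{d_0}\otimes\CC[\zeta_1,\dots,\zeta_N]$ such that
$$\sum_l\Phi_{\alpha,l}\tau^l\equiv f_\alpha(w,\zeta(\tau))\mod\tau^{k+1},\qquad\zeta_\nu(\tau)=\sum_{j=1}^ky_{j,\nu}\tau^j.$$
A system is \emph{$m$-good} if each part $K$ of weight at most $m$ of its Koszul complex, viewed over $\CC[w]$, satisfies
$$H^0_\mm(K)_t=H^1_\mm(K)_t=0\quad\text{for }-N\le t\le0.$$
\end{definition}

\begin{proposition}\label{transfer}
Let $n\ge2$ and $m\ge1$, and suppose that an $m$-good jet system exists. Then $H^0(X,\JJ_m)=0$ for all large $d$ and generic $X$ of multidegree $(d,\dots,d)$.
\end{proposition}

The equations used in the first step have the shape of those in \cite{BD18}.

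\begin{proof}
Let the system be given by $f_\alpha=\sum_{|J|=d_0}f_{\alpha,J}(\zeta)w^J$. Write $d=qd_0+d'$ with $(N+2)k\le d'<(N+2)k+d_0$. The implied constants below do not depend on $d$.

\emph{Step 1. For generic $F$, for $p=0,1$ and for $0\le t<q$,}
\begin{equation}\label{small}
\dim H^p_\mm(K_m(F))_t=O(q^{N-1}).
\end{equation}

By (L1) it suffices to find one such $F$, which need not define a smooth variety. Put $x^*=(1,\dots,1)$ and $\zeta_\nu=x_\nu/x_0-1$. Since $d'\ge(N+2)k$, there are forms $a_{\alpha,J}$ of degree $d'$, divisible by $(x_0\cdots x_N)^k$, such that $a_{\alpha,J}x^{qJ}/x_0^d$ and $f_{\alpha,J}(\zeta)$ have the same $k$-jet at $x^*$. Let
$$F_\alpha=\sum_Ja_{\alpha,J}x^{qJ}.$$
For $l\le k$, the coefficient of $\tau^l$ in $(a_{\alpha,J}x^{qJ})(x(\tau))$ is $x^{qJ}a_{\alpha,J,l}$, with $a_{\alpha,J,l}\in R$ of degree $d'$. Put $\Psi_{\alpha,l}=\sum_Ja_{\alpha,J,l}w^J\in R[w]$. The substitution $w_i=x_i^q$ turns $\Psi_{\alpha,l}$ into $F_{\alpha,l}$. The substitution $x=x^*$ instead gives
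$$\sum_l\Psi_{\alpha,l}\tau^l\equiv x_0(\tau)^df_\alpha(w,\zeta(\tau))\mod\tau^{k+1}.$$
The coefficients of $x_0(\tau)$ and of the $\zeta_\nu(\tau)$ are weighted coordinates on the jets at $x^*$, and $x_0(\tau)$ is a unit. So the second substitution yields the Koszul complex of our jet system, up to isomorphism, with $k$ additional free variables.

Let $\partial(x,w)$ be the differential of the dual of the weight $m$ part of the Koszul complex of $\Psi$. Let $L$ be the complex over $\CC[w]$ with differential $\partial(x^*,w)$. By hypothesis and (L1),
\begin{equation}\label{dualgood}
H^N(L)_\theta=H^{N+1}(L)_\theta=0\quad\text{for }-N-1\le\theta\le-1.
\end{equation}
In monomial bases, $L^i=\bigoplus_b\CC[w](id_0)$ and $(K_m(F)^\vee)^i=\bigoplus_bS(iqd_0+\epsilon_b)$. Here $0\le\epsilon_b\le C_0$, with $C_0$ independent of $d$.

Put $T=-t-N-1$. Let $B_\theta$ be the number of monomials $x^\gamma$ of degree $T-q\theta$ with all $\gamma_i<q$. It is zero unless $-N-1\le\theta\le-1$. Since the $x^\gamma$ with all $\gamma_i<q$ form a basis of $S$ over $\CC[x_0^q,\dots,x_N^q]$,
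$$\dim(K_m(F)^\vee)^i_T=\sum_\theta B_\theta\dim L^i_\theta+O(q^{N-1}).$$

We next bound the ranks from below. Let $r_\theta$ be the rank of $L^i_\theta\to L_\theta^{i+1}$, and choose $r_\theta$ vectors with independent images. Multiply their $b$-th coordinates by $x_0^{\epsilon_b}$, and call the results $v_{\theta,j}$. The vectors $\partial(x,w)v_{\theta,j}\in S\otimes_\CC L_\theta^{i+1}$ are independent over $S$, because they are independent at $x^*$. Their entries have degree at most $C_0$ in $x$. Consider the vectors
$$x^\gamma\partial(x,w)v_{\theta,j},\qquad|\gamma|=T-q\theta,\quad\text{all }\gamma_i<q-C_0.$$
They are independent over $\CC$ and have degree less than $q$ in each $x_i$. So they stay independent after the substitution $w_i=x_i^q$. The $i$-th differential of $K_m(F)^\vee$ thus has rank at least $\sum_\theta B_\theta r_\theta-O(q^{N-1})$ in degree $T$. Consequently
$$\dim H^i(K_m(F)^\vee)_T\le\sum_\theta B_\theta\dim H^i(L)_\theta+O(q^{N-1}),$$
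and (\ref{small}) follows from (\ref{dualgood}).

\emph{Step 2. Let $X$ be smooth and satisfy (\ref{small}), with $d$ large. Then every nonzero $s\in H^0(X,\JJ_m)$ is a quotient of polynomials of bounded degree.}

No nonzero element of $R_m$ of degree at most $q/2$ vanishes on the jets of $\widehat X$. Otherwise its multiples by forms of degree $\lfloor q/3\rfloor$ would contradict (\ref{four}) and (\ref{small}).

Let $t=\lfloor q/4\rfloor$. Let $\mathfrak a\subset S_t$ be the space of forms $P$ such that $Ps$ is the restriction of some $U_P\in(R_m)_t$. By (\ref{four}) and (\ref{small}), it has codimension $O(q^{N-1})$. The previous paragraph shows that $P'U_P=PU_{P'}$ in $R$ for all $P,P'\in\mathfrak a$. Write the common value of the fractions $U_P/P$ in lowest terms as $U_0/P_0$. Then $P_0s=U_0$ on the jets of $\widehat X$, and $P_0$ divides every element of $\mathfrak a$. The multiples of $P_0$ have codimension at least $\frac{\deg P_0}{t+N}\dim S_t$ in $S_t$. Hence $\deg P_0=O(1)$. Finally, $\deg P_0=\deg U_0\ge1$, because $U_0$ has positive weight.

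\emph{Step 3. This does not happen for generic $X$.}

Let $Q$ be an irreducible factor of $P_0$. It does not divide $U_0$, but $U_0$ vanishes on all the jets of $\widehat X$ based at points of $\{Q=0\}$. The pairs $(Q,U_0)$ of the allowed degrees, with $Q$ irreducible and $Q\nmid U_0$, form a family of dimension less than some $r$ that is independent of $d$.

Fix such a pair. In the bundle of $k$-jets of sections of $\OO_{\PP^N}(d)^c$, let $\Sigma$ be the set of $(x,j^k_xF)$ with the following properties: $Q(x)=0$, $F(x)=0$, $dF(x)$ has rank $c$, and $U_0$ vanishes on all the $k$-jets at $x$ of curves in the cone $\{F=0\}$. We claim that $\Sigma$ has codimension at least $c+2$. Indeed, the points of $\{Q=0\}$ where $U_0(x,\cdot)$ is identically zero have codimension at least $2$ in $\PP^N$. At any other point, $U_0$ is nonzero on some jet that projects to a smooth germ of curve in $\PP^N$. This curve lies on a smooth germ of codimension $c$, so the last property is a nontrivial condition. This proves the claim.

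For $d\ge r(k+1)$, the $k$-jets of $F$ at $r$ distinct points are independent. Let $V$ be the space of all $F$. Consider the tuples $(F,Q,U_0,p_1,\dots,p_r)$ in which the points $p_i$ are distinct and $(p_i,j^k_{p_i}F)\in\Sigma$. They form a set of dimension less than
$$\dim V+r+r(N-c-2)=\dim V+r(n-1).$$
If $X$ is as in Step 2 and has a section $s\neq0$, the fibre of this set over $F$ has dimension at least $r(n-1)$. Indeed, the $p_i$ may be any distinct points of $X\cap\{Q=0\}$. So these $F$ are not dense in $V$.
\end{proof}

We now degenerate jet systems so as to separate their variables. Start from the jet systems of degree $d_0$, and multiply the $\Phi_{\alpha,l}$ and the $y_{j,\nu}$ by arbitrary nonzero constants. Let $\mathcal Z$ be the closure of the set of systems obtained. Being $m$-good is an open condition by (L1), and it is invariant under these rescalings. So \emph{if $\mathcal Z$ contains an $m$-good system, then an $m$-good jet system exists}.

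\begin{lemma}\label{degeneration}
Let $N_1,\dots,N_k$ be nonnegative integers satisfying one of the following conditions.
\begin{enumerate}
\item $N_1+\cdots+N_k\le N$.
\item $N_l=c$ for $l\le4$ and $N_l=M$ for $l\ge5$, where $4c+50M\le N$ and $k\le M^4$.
\end{enumerate}
Then there are pairwise coprime monomials $Y_{l,\nu}\in\CC[y]$ of weight $l$, for $1\le\nu\le N_l$, such that $\mathcal Z$ contains the system
\begin{equation}\label{model}
\Phi_{\alpha,0}=g_{\alpha,0}(w),\qquad\Phi_{\alpha,l}=\sum_{\nu=1}^{N_l}g_{\alpha,l,\nu}(w)Y_{l,\nu}\quad(l\ge1)
\end{equation}
for all choices of forms $g_{\alpha,0}$ and $g_{\alpha,l,\nu}$ of degree $d_0$.
\end{lemma}

\begin{proof}
1) Label distinct variables $\zeta$ by the pairs $(l,\nu)$. Take $f_\alpha=g_{\alpha,0}+\sum g_{\alpha,l,\nu}\zeta_{(l,\nu)}$, and let $y_{j,(l,\nu)}$ tend to $0$ for $j\neq l$.

2) Treat the orders $l\le4$ as in 1), using at most $4c$ variables $\zeta$. The remaining orders will come from terms of degree $5$ in other variables, and these terms do not affect the orders $l\le4$. Label $50M$ further variables by the triples $(s,r,i)$ with $1\le s\le5$, $0\le r\le4$ and $1\le i\le2M$. Let $r(l)$ be the residue of $l$ modulo $5$. Choose an injection
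$$\pi=(\pi_1,\dots,\pi_5):\{1,\dots,k\}\to\{0\}\times\{0,\dots,M-1\}^4.$$
For $\varepsilon\neq0$, add to $f_\alpha$ the polynomial
$$\sum_{l'=5}^k\sum_{\nu=1}^M\varepsilon^{\|\pi(l')\|^2}g_{\alpha,l',\nu}\prod_{s=1}^5\zeta_{(s,\,r(l'),\,\nu+\pi_s(l'))}.$$

We take two limits in succession. First multiply $y_{j,(s,r,i)}$ by $b^{(5j-5r\delta_{s1}+r)^2}$, where $\delta_{s1}$ is the Kronecker symbol. Multiply also each equation of order $l\ge5$ by $b^{-5l^2}$. If $j_1+\cdots+j_5=l$, the five numbers $5j_s-5r\delta_{s1}+r$ have sum $5l$. So the sum of their squares is at least $5l^2$, with equality exactly when $r=r(l)$ and $j_s=\lfloor l/5\rfloor+r\delta_{s1}$. Write $y^l_{s,i}$ for $y_{j_s,(s,r,i)}$ with these values. These variables are distinct for distinct $(l,s,i)$. As $b\to0$, the equation of order $l\ge5$ tends to
$$\sum_{l'\ge5,\ r(l')=r(l)}\ \sum_\nu\varepsilon^{\|\pi(l')\|^2}g_{\alpha,l',\nu}\prod_sy^l_{s,\,\nu+\pi_s(l')}.$$

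Now multiply this equation by $\varepsilon^{\|\pi(l)\|^2}$. Multiply $y^l_{1,i}$ by $\varepsilon^{2i\sum_s\pi_s(l)}$, and $y^l_{s,i}$ by $\varepsilon^{-2i\pi_s(l)}$ for $s\ge2$. The exponent of $\varepsilon$ in the term $(l',\nu)$ becomes $\|\pi(l')-\pi(l)\|^2$. As $\varepsilon\to0$ only $l'=l$ survives, and we get (\ref{model}) with $Y_{l,\nu}=\prod_sy^l_{s,\nu+\pi_s(l)}$.
\end{proof}

The ring $\CC[y]$ is free over $\CC[Y]$, with a basis of monomials. To check that a system (\ref{model}) is $m$-good, we may therefore treat the $Y_{l,\nu}$ as the variables and discard those that do not occur.

\section{The least weight}\label{secmain}

Recall that $W(n,c,k)=n(Nk/(e+1))^2$, with $N=n+c$ and $e=kc-n$.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $n,c,k\ge1$ and $a\ge0$ be integers with $kc\ge n$. Then there is a $\delta$ such that, for every $d\ge\delta$ and every smooth complete intersection $X\subset\PP^{n+c}$ of $c$ hypersurfaces of degree $d$:
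\begin{enumerate}
\item $H^0(X,E_{k,m}\Omega_X(-am))\neq0$ for all $m\ge C\,W(n,c,k)$;
\item if $X$ is generic, $H^0(X,E^{GG}_{k,m}\Omega_X)=0$ for all $0<m\le W(n,c,k)/C$.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem gives the order of magnitude of the least weight. It does not give an asymptotic equivalent, and we have not made $\delta$ explicit in the second part.
\end{remark}

\begin{remark}
Some hypothesis on the ratios of the degrees is needed for a uniform bound on the weight. Fix $m\ge1$ and a smooth hypersurface $X'\subset\PP^4$. Then $H^0(X',S^m\Omega_{X'})=0$. By Serre vanishing and the conormal sequence, $H^0(X,S^m\Omega_X)=0$ for every smooth $X\in|\OO_{X'}(d)|$ with $d$ large.
\end{remark}

We first construct good systems in two ranges of the parameters. Put $\eta=10^{-9}$ and $M=\lfloor n/100\rfloor$. If $c\le\eta n$, then $n\ge10^9$ and
\begin{equation}\label{room}
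4c+50M\le N,\qquad M^4\ge n^3,\qquad\lfloor M/c\rfloor\ge n/(200c).
\end{equation}

Both constructions use \emph{blocks}. Take $g\in B_{d_0}$ as in Section \ref{secforms}, and $k_1$ disjoint vectors $Y_i$ of $M_1$ variables each. The associated block consists of the $\rho$ equations $g_iY_i=0$, over a polynomial ring in $\rho+1$ variables. Let $K$ be the part of its Koszul complex of multidegree $\ell$ in the $Y_i$. It has length at most $\rho$, and its sheafification resolves $\EE_g$. By (L1) and (L3), it resolves a module $P$ of positive depth. So there is an exact sequence
\begin{equation}\label{block}
0\to P\to\bar P\to\omega\to0,\qquad\bar P=\bigoplus_tH^0(\PP^\rho,\EE_g(t)).
\end{equation}
Here $\bar P$ is finitely generated of depth at least $2$, and $\omega$ has finite length.

\begin{lemma}\label{smallc}
If $c\le\eta n$, $n/c\le k\le n^3$ and $m\le\eta n^3/c^2$, then an $m$-good jet system exists.
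\end{lemma}

\begin{proof}
Put $l_0=\lfloor n/(8c)\rfloor\ge4$ and $d_0=\lfloor M/c\rfloor-1\ge n/(400c)$. We use Lemma \ref{degeneration}.2. Take the equations of order $l\le l_0$ to be zero. There are $c(l_0+1)\le n/4$ of them. Give each other equation $\beta$ its own $d_0+1$ variables $Y$, and take it to be
$$\sum_{\nu=0}^{d_0}\varphi_\beta^\nu\,(\varphi_\beta')^{d_0-\nu}\,Y_{\beta,\nu},$$
where the $\varphi_\beta,\varphi'_\beta$ are generic linear forms in $w$. This is a block over $\CC[\varphi_\beta,\varphi_\beta']$, with $\rho=1$ and $E_1=\OO(1)^{d_0}$. In degree $\ell_\beta$, the module $\bar P_\beta$ is free with generators of degree $-\ell_\beta$. We extend scalars to $\CC[w]$ without changing the notation.

In weight at most $m$, the Koszul complex is a direct sum of complexes $K[i](-id_0)$, where $0\le i\le n/4$, $K=\bigotimes_\beta K_\beta$ and $|\ell|\le m/(l_0+1)\le8\eta n^2/c$. So it suffices to prove that
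$$H^p_\mm(K)_t=0\quad\text{for }p\le n/4+1\text{ and }t\le0.$$
Let $C_\beta$ be the complex $K_\beta\to\bar P_\beta$. Its terms are free and sit in cohomological degrees $-1,0,1$, with generators of degrees $d_0,0,-\ell_\beta$ respectively. It is quasi-isomorphic to $\omega_\beta[-1]$. The exact triangles $C_\beta\to K_\beta\to\bar P_\beta$ reduce us to the same vanishing for the complexes
$$\mathcal C_I=\bigotimes_{\beta\in I}C_\beta\otimes\bigotimes_{\beta\notin I}\bar P_\beta.$$

Let $i_0=\lfloor(N+1)/2\rfloor$. If $|I|\le i_0$, the $2|I|$ linear forms indexed by $I$ are independent. Then $\mathcal C_I$ is quasi-isomorphic to zero, or to a Cohen--Macaulay module of dimension $N+1-2|I|$ placed in cohomological degree $|I|$. Its local cohomology is concentrated in $p=N+1-|I|>n/4+1$.

If $|I|>i_0$, these linear forms have no common zero in $\PP^N$. So $\mathcal C_I$ has cohomology of finite length, and $H^p_\mm(\mathcal C_I)=H^p(\mathcal C_I)$ by (L3). Choose $I_0\subset I$ with $i_0$ elements. In $\mathcal C_I$ we may replace $\bigotimes_{\beta\in I_0}C_\beta$ by $(\bigotimes_{\beta\in I_0}\omega_\beta)[-i_0]$. Each term of cohomological degree $p$ then has at least $i_0-p$ factors of cohomological degree $-1$. It therefore lives in degrees at least
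$$(i_0-p)d_0-|\ell|\ge\frac n8\cdot\frac n{400c}-\frac{8\eta n^2}c>0.\qedhere$$
\end{proof}

\begin{lemma}\label{smalle}
There is an absolute constant $\eta'>0$ such that an $m$-good jet system exists whenever $1\le e+1\le\eta^2n$ and $m\le\eta'n^3k^2/(e+1)^2$.
\end{lemma}

\begin{proof}
\emph{The parameters.} Note that $n\le kc\le2n$. Put
$$b=e+2,\qquad\rho_0=\frac{\eta n}{2b},\qquad c_1=\min(c,\lfloor\rho_0\rfloor),\qquad k_1=\lfloor\rho_0/c_1\rfloor,$$
and let $\rho=k_1c_1$ and $v=N+1-b(\rho+1)$. Then $\rho_0\ge1/(4\eta)$, $\rho_0/2\le\rho\le\rho_0$ and $v\ge n/2$. Let $\mu=\lfloor M/c\rfloor$ if $c\le\eta n$, and $\mu=2$ otherwise. In the second case $k_1=1$ and $k\le2/\eta$. Using (\ref{room}) in the first case, we see that $\mu\ge k_1+1$ and $\mu\ge\eta k$ in both. So $M_1=\mu c_1$ is at least $c_1+\rho$, and
$$D=k_1(M_1-1)\ge\eta k\rho/2.$$

\emph{The system.} Divide the variables $w$ into $b$ sets $w^1,\dots,w^b$ of size $\rho+1$ and one set $w^0$ of size $v$. Among the equations of order greater than $k/2$, choose $bk_1$ disjoint groups, each made of $c_1$ equations of the same order. This is possible because
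$$\frac k2\Big\lfloor\frac c{c_1}\Big\rfloor\ge\frac n{4c_1}\ge bk_1.$$
Give each group its own $M_1$ variables $Y$. Assemble the groups into $b$ blocks, the $\beta$-th with generic matrices over $\CC[w^\beta]$. The number of remaining equations is
$$r=N+e-b\rho=v+2b-3\le v+v/200.$$
Take these to be $G_j(w)$ in order $0$, and $G_j(w)Y_j$ in positive order, each with its own variable $Y_j$. The forms $G_1,\dots,G_r$ are generic, and they are chosen after the blocks. We take $d_0$ even and so divisible that Lemma \ref{steiner} holds for all $\ell$ with $|\ell|\le m$.

This system lies in $\mathcal Z$. If $c\le\eta n$, we use $c$ variables in each order from $1$ to $4$ and at most $c\mu\le M$ in each higher order, so Lemma \ref{degeneration}.2 applies. If $c>\eta n$, we use $n+e+b\rho\le N$ variables in all, so Lemma \ref{degeneration}.1 applies.

\emph{The vanishing.} Grade the Koszul complex by the degrees in the variables of each group and in each $Y_j$. In weight at most $m$, it becomes a direct sum of complexes quasi-isomorphic to
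$$K\big(G';\ \CC[w^0]\otimes_\CC P_1\otimes_\CC\cdots\otimes_\CC P_b\big).$$
Here $K(G';\cdot)$ is the Koszul complex of a subfamily $G'$ of the $G_j$. The module $P_\beta$ is that of the $\beta$-th block in some multidegree $\ell^\beta$, and $\sum_\beta|\ell^\beta|\le2m/k$. For $I\subset\{1,\dots,b\}$ put
$$Q_I=\bigotimes_{\beta\in I}\omega_\beta\otimes\bigotimes_{\beta\notin I}\bar P_\beta,\qquad\mathcal M_I=\CC[w^0]\otimes Q_I,$$
with all tensor products over $\CC$. By (\ref{block}), the module $\CC[w^0]\otimes\bigotimes P_\beta$ has a right resolution with $i$-th term $\bigoplus_{|I|=i}\mathcal M_I$. So it suffices to prove that
\begin{equation}\label{goal}
H^p_\mm(K(G';\mathcal M_I))_t=0\quad\text{for }p\le1-|I|\text{ and }t\le0.
\end{equation}

The depth of $\mathcal M_I$ is at least $v+2(b-|I|)=r+3-2|I|$. So (L2) gives (\ref{goal}) when $|I|\le1$.

Let $|I|\ge2$, so that $p\le-1$. Each generic form avoids the associated primes, other than $\mm$, of the quotient of $\mathcal M_I$ by the preceding forms. Hence $H_i(G';\mathcal M_I)$ has finite length for $i\ge1$. By (L3), we must show that it vanishes in degrees $\le0$. By Lemma \ref{steiner}, $Q_I$ lives in degrees at least
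$$-\frac{3d_0}{\rho D}\cdot\frac{2m}k\ \ge\ -\frac{12\,m\,d_0}{\eta k^2\rho^2}\ \ge\ -\frac{vd_0}{400}.$$
The last inequality holds for small $\eta'$, because $\rho\ge\eta n/(8(e+1))$ and $v\ge n/2$. Only finitely many degrees are involved, so the required vanishing is an open condition on the $G_j$. We may therefore check it for the forms in the variables $w^0$ given by Lemma \ref{syzygy}. For these,
$$H_i(G';\mathcal M_I)=H_i(G';\CC[w^0])\otimes_\CC Q_I,$$
which lives in positive degrees. This proves (\ref{goal}).
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
All the implied constants are absolute.

1) We always have $W\ge n$. If $c\ge6n$, the result follows from Proposition \ref{largec} and the inclusion $S^m\Omega_X\subset E_{k,m}\Omega_X$. Let $c<6n$ and $\kappa=\lceil n/c\rceil$. For $k\ge2\kappa$, the ratio $k/(e+1)$ lies between $1/c$ and $2/c$, so $W(n,c,2\kappa)\le4W(n,c,k)$. We may thus assume $k\le2\kappa$, and then $(k+1)c\le20n$. For large $d$, Theorem \ref{existence}.2 gives sections in every weight $m$ that is at least
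$$\frac{16k^2(k+1)^2c^2(N+1)}{(e+1)^2}=O(W).$$

2) Recall that $E^{GG}_{k,m}\Omega_X\subset\JJ_m$, and note that only finitely many weights are involved. There are three cases.

If $e+1\le\eta^2n$, then $N\le3n$ and $W\le9n^3k^2/(e+1)^2$. We apply Lemma \ref{smalle} and Proposition \ref{transfer}.

If $e+1>\eta^2n$ and $c\le\eta n$, then $k/(e+1)=O(1/c)$ and $W=O(n^3/c^2)$. The bundle $E^{GG}_{k,m}\Omega_X$ does not depend on $k$ once $k\ge m$, so we may assume $k\le n^3$. We apply Lemma \ref{smallc} and Proposition \ref{transfer}.

If $e+1>\eta^2n$ and $c>\eta n$, then $Nk=O(kc)=O(e+1)$ and $W=O(n)$. In this case (\ref{trivial}) suffices.
\end{proof}

\end{document}
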